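\documentclass[reqno]{amsart}
\usepackage{xcolor,mathtools,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tw}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\la}{\lambda}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\rot}{\mathrm{rot}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
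\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Positive and tropical generators for crystal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pseudo-energies are loop skew Schur functions that tropicalize to invariants of the Lascoux--Sch\"utzenberger action on semistandard tableaux. Brubaker, Frieden, Pylyavskyy, and Scrimshaw expressed every pseudo-energy, by a formula with signs, in terms of their $Q$-invariants and shape invariants. They asked whether these functions, or some other finite set of pseudo-energies, tropicalize to generators of the semifield of piecewise-linear invariants.

We answer both parts of this question, for tableaux with $m \geq 2$ letters and at most $n \geq 2$ rows. The $Q$-invariants and shape invariants generate only when $m=2$. On the other hand, an explicit set of staircase-shaped pseudo-energies generates for all $m$ and $n$, and it has the least possible size. The reason is that the geometric $R$-matrices become permutations of coordinates after a change of variables that is subtraction-free in both directions. We also prove that every pseudo-energy is a Laurent polynomial in truncated staircases whose coefficients are Schur-positive functions of the weight, and we extend this to all loop skew Schur functions.
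\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Invariant functions on tableaux}

Fix $m,n \geq 2$. A semistandard tableau with entries in $\{1,\ldots,m\}$ and at most $n$ rows is encoded by its Gelfand--Tsetlin pattern, an array of
\[
\abs{Q} = \sum_{j=1}^{\min(m,n)} (m-j+1)
\]
integers. In these coordinates the Lascoux--Sch\"utzenberger action of the symmetric group $\Sg_m$ is piecewise-linear. Its best known invariant is cocharge, and Kirillov and Berenstein~\cite{KB} asked for generators of all its piecewise-linear invariants.

Brubaker, Frieden, Pylyavskyy, and Scrimshaw~\cite{BFPS1,BFPS2} approached this problem through its geometric lifting. Let $\xx = (x_a^j)$ be an $m \times n$ matrix of indeterminates. The geometric $R$-matrices generate an action of $\Sg_m$ on the rows of $\xx$, which commutes with the $\GL_n$-geometric crystal operators $\ov{e}_j$. Geometric RSK sends $\xx$ to a pair of patterns $(P,Q)$. The $\ov{e}$-invariant rational functions are the functions of $Q$, and the action of $\Sg_m$ on $Q$ tropicalizes to the Lascoux--Sch\"utzenberger action. Loop skew Schur functions are $\Sg_m$-invariant polynomials in $\xx$ with nonnegative coefficients. Those that satisfy a condition on the colors of their corners are also $\ov{e}$-invariant, and are called \defn{pseudo-energies}. Each nonzero pseudo-energy therefore tropicalizes to an invariant function on tableaux.

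\subsection{Previous results}

The first main theorem of~\cite{BFPS2} writes every pseudo-energy as a determinant in $\abs{Q}$ particular ones, the $Q$-invariants $Q_i^{(j)}$ and the shape invariants $S_k$, with the $S_k$ allowed in denominators~\cite[Thm.~4.20]{BFPS2}. This formula is visibly invariant, but it contains signs and cannot be tropicalized. The second main theorem~\cite[Thm.~5.5]{BFPS2} is a formula without signs, but its individual terms are not $\Sg_m$-invariant.

Neither formula describes the piecewise-linear invariants. One can of course produce generators tautologically, by moving a pattern to dominant weight and reading off its entries. What is asked in~\cite[Question~5.15]{BFPS2} is whether generators can be found among the pseudo-energies. The question has two parts: whether the $Q$-invariants and shape invariants suffice, and, failing that, whether any finite set of pseudo-energies does.

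\subsection{New results}

Let $\pi_a = x_a^1 \cdots x_a^n$. The vector $\pi = (\pi_1, \ldots, \pi_m)$ lifts the weight of a tableau. For $1 \leq k \leq n-1$ and $1 \leq d \leq m-k$, let $\la(d,k)$ be the partition with column lengths
\[
\underbrace{m-1, \ldots, m-1}_{n-1}, \; \underbrace{m-2, \ldots, m-2}_{n-1}, \; \ldots, \; \underbrace{m-d+1, \ldots, m-d+1}_{n-1}, \; \underbrace{m-d-k+1, \ldots, m-d-k+1}_{n-k},
\]
where only the last group is present if $d=1$. We call the pseudo-energy $D_{d,k} = s^{(n)}_{\la(d,k)}$ a \defn{truncated staircase}, and we write $\mc{D}$ for the set of these $\abs{Q}-m$ polynomials. They interpolate between the shape invariants $D_{1,k} = S_{k+1}$ and the geometric energy function
\[
D = D_{m-1,1} = s^{(n)}_{(n-1)\delta}, \qquad \delta = (m-1, \ldots, 1, 0),
\]
of Lam and Pylyavskyy~\cite{LP13}.

\begin{thm}
\label{thm:chart}
The functions $\pi_1, \ldots, \pi_m$ and the truncated staircases are subtraction-free rational functions of the entries of the $Q$-pattern. Conversely, every entry of the $Q$-pattern is a subtraction-free rational function of them. In these coordinates, $\Sg_m$ permutes the $\pi_a$ and fixes the $D_{d,k}$.
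\end{thm}

Now define a set of $\abs{Q}$ pseudo-energies, all of straight shape, by
\[
\mc{G} = \mc{D} \cup \{S_1\} \cup \bigl\{ s^{(n)}_{(n-1)\delta + (n^k)} \bigm| 1 \leq k \leq m-1 \bigr\}.
\]
Here $(n^k)$ is the partition with $k$ parts equal to $n$. Our main result settles both parts of the question.

\begin{thm}
\label{thm:trop}
\
\begin{enumerate}
\item The tropicalizations of the elements of $\mc{G}$ generate the semifield of $\Sg_m$-invariant piecewise-linear functions of a Gelfand--Tsetlin pattern. No generating set has fewer elements.
\item The tropicalizations of the $Q$-invariants and shape invariants generate this semifield if and only if $m=2$. For $m \geq 3$, they do not even separate the orbits of one-row tableaux.
\end{enumerate}
\end{thm}

We obtain generating sets of minimum size for the actions of $\Sg_m$ and $\Sg_m \times \Sg_n$ on matrices as well (Theorem~\ref{thm:three}), and we determine which values the generators take on tableaux (Theorem~\ref{thm:orbits}).

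The next result is a positive counterpart of~\cite[Thm.~4.20]{BFPS2}. It gives an expansion whose terms are both positive and invariant, and it needs no hypothesis on the shape. Let $\mc{R}$ be the set of rectangular loop Schur functions $\Box(i,j)$ with $j < n$, recalled in \S\ref{sec:gRSK}.

\begin{thm}
\label{thm:positive}
Every loop skew Schur function $f$ has a unique expansion
\[
f = \sum_{\ell(\mu) \leq m} C_\mu \, s_\mu(\pi_1, \ldots, \pi_m)
\]
in ordinary Schur polynomials, in which the $C_\mu$ are Laurent polynomials in $\mc{D} \cup \mc{R}$. The coefficients of each $C_\mu$ are nonnegative integers. If $f$ is $\ov{e}$-invariant, and in particular if $f$ is a pseudo-energy, then only the truncated staircases occur in the $C_\mu$.
\end{thm}

\begin{ex}
\label{ex:33}
Let $m=n=3$, so that $\mc{D} = \{S_2,S_3,D\}$. Write $e_k$ for the elementary symmetric polynomial $e_k(\pi)$. From~\cite[Ex.~5.10]{BFPS2} one computes
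\[
Q_1^{(1)} = D, \qquad Q_1^{(2)} = \frac{S_2^3 + S_2^2S_3\,e_1 + S_2S_3^2\,e_2 + S_3^3\,e_3}{D}, \qquad Q_2^{(1)} = S_2\,e_2 + S_3\,e_3.
\]
The $Q$-pattern is recovered by
\[
z'_{22} = \frac{(S_2+S_3\pi_1)(S_2+S_3\pi_2)}{D}, \quad z'_{11} = \pi_1, \quad z'_{12} = \frac{\pi_1\pi_2}{z'_{22}}, \quad z'_{13} = \frac{e_3}{S_2}, \quad z'_{23} = \frac{S_2}{S_3}, \quad z'_{33} = S_3.
\]
\end{ex}

One might hope for a finite set of invariants in which every pseudo-energy is subtraction-free. We show that no such set exists. The pseudo-energies do generate the semifield of all subtraction-free invariants, but this semifield is not finitely generated (Theorem~\ref{thm:semifield}).

\subsection{Related work}

Birational Weyl group actions and their trivializations go back to Berenstein and Kazhdan~\cite{BK}. The geometric $R$-matrix is a sequence of cluster mutations~\cite{ILP}, and charts that isolate the parameters permuted by a symmetric group appear in the work of Schrader and Shapiro on Coulomb branches~\cite{SS}. Staircase minors similar to the $D_{d,k}$, and relations like the one for $Q_1^{(2)}$ in Example~\ref{ex:33}, occur in the generalized cluster structures of Gekhtman, Shapiro, and Vainshtein~\cite{GSV}. For tropical invariants of permutation actions, see~\cite{CK,Kubo}. Our proofs do not use cluster algebras.

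The positivity in Theorem~\ref{thm:positive} is the only part of this paper that uses quantum groups. It relies on Frenkel and Mukhin's theory of $q$-characters at roots of unity~\cite{FM1,FM2}, and on the idea of Hernandez and Leclerc~\cite{HL} that Laurent positivity follows once the monomials in a chart are known to be classes of simple modules. Simplicity statements of this kind at roots of unity are the subject of conjectures of Gleitz~\cite{Gleitz} and Fraser~\cite{Fraser}, and of recent work of An, Li, and Luo~\cite{ALL}. We give a short direct proof of the one instance we need, and we claim no novelty for that instance.

\subsection{Outline of paper}

Background is collected in \S\ref{sec:background}. We prove Theorem~\ref{thm:chart} in \S\ref{sec:chart}, Theorem~\ref{thm:trop} in \S\ref{sec:semifields}, and Theorem~\ref{thm:positive} in \S\ref{sec:positivity}. In \S\ref{sec:orbits} we describe the set of orbits of tableaux by inequalities, and \S\ref{sec:final} contains two closing comments.

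\subsection*{Notation}
Intervals of integers are written $[a,b]$, and $[b] = [1,b]$. The minor of a matrix $A$ with rows $I$ and columns $J$ is $\Delta_{I,J}(A)$. The rows of $\xx$ are $\xx_1, \ldots, \xx_m$, and the superscript of $x_a^j$ is read modulo $n$.

\section{Background on loop symmetric functions and geometric RSK}
\label{sec:background}

\subsection{Positive charts}

A nonzero rational function is \defn{positive}, or subtraction-free, if it is a ratio of polynomials with nonnegative real coefficients. Its tropicalization is obtained by replacing $(+,\times,\div)$ with $(\min,+,-)$, and positive constants with $0$. A \defn{piecewise-linear function} is a function built from the coordinates using $\min$, $+$, and $-$.

Rational functions $u_1, \ldots, u_r$ of independent variables $v_1, \ldots, v_r$ form a \defn{positive chart} if each $u_i$ is a positive function of the $v_j$, and each $v_j$ is a positive function of the $u_i$. The $u_i$ are then algebraically independent, and they define a bijection of $\RR_{>0}^r$. Their tropicalizations define a bijection of $\RR^r$, and of $\ZZ^r$, which is piecewise-linear in both directions.

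\subsection{Whirls and loop Schur functions}
\label{sec:whirls}

For $\mb{u} = (u^1, \ldots, u^n)$, the \defn{whirl} $\tw{W}(\mb{u})$ is the $\ZZ \times \ZZ$ matrix with $u^p$ in position $(p,p)$ and $1$ in position $(p,p-1)$ for every $p$, and zeroes elsewhere. Set
\[
\tw{M} = \tw{W}(\xx_1) \cdots \tw{W}(\xx_m).
\]
Column $p$ of $\tw{M}$ is supported in rows $[p,p+m]$, and $\tw{M}_{p+m,p} = 1$. The non-constant entries of $\tw{M}$ are the \defn{loop elementary symmetric functions}, and the $\CC$-algebra that they generate is denoted $\LSym$.

By the Lindstr\"om/Gessel--Viennot Lemma, $\Delta_{I,J}(\tw{M})$ is the generating function for the following motions of particles on $\ZZ$. The particles start at the positions $I$ and end at the positions $J$. At step $a = 1, \ldots, m$, a particle at $p$ either \defn{jumps} to $p-1$ with weight $1$, or \defn{rests} at $p$ with weight $x_a^p$. After each step, the particles must occupy distinct positions.

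Put $x_a^{(r)} = x_a^{r-a+1}$. For a skew shape $\rho$ and $r \in \ZZ/n\ZZ$, give the cell $(i,j)$ the \defn{color} $r+i-j$. The \defn{loop skew Schur function} is
\[
s_\rho^{(r)} = \sum_T \prod_{(i,j) \in \rho} x_{T(i,j)}^{(r+i-j)},
\]
summed over the semistandard tableaux of shape $\rho$ with entries in $[m]$. It is a pseudo-energy if the northwest corners of $\rho$ have color $n$ and the southeast corners have color $m$. The Jacobi--Trudi formula of~\cite{LP12}, in the form of~\cite[Prop.~3.8]{BFPS2}, states that
\begin{equation}
\label{eq:JT}
s^{(r)}_{\la/\mu} = \Delta_{I,J}(\tw{M}), \qquad I = \{\mu'_c - c + 1 + r\}_{c \in [\la_1]}, \quad J = \{\la'_c - c + 1 + r - m\}_{c \in [\la_1]}.
\end{equation}

The \defn{folded version} of an $n$-periodic band matrix $\tw{A}$ is the $n \times n$ matrix with entries $\wh{A}(t)_{ij} = \sum_d t^d \tw{A}_{i+dn,j}$. A finitely supported column vector $\beta$ is folded in the same way, by $\wh{\beta}(t)_i = \sum_d t^d \beta_{i+dn}$. Folding respects products, so
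\begin{equation}
\label{eq:det}
\det \wh{M}(t) = \prod_{a=1}^m \bigl(\pi_a + (-1)^{n-1}t\bigr).
\end{equation}

\subsection{The geometric \texorpdfstring{$R$}{R}-matrix}

The \defn{geometric $R$-matrix}~\cite{Yamada} is the map $R(\mb{u},\mb{v}) = (\check{\mb{v}},\check{\mb{u}})$, where
\[
\check{v}^j = v^j \frac{\kappa_{j+1}}{\kappa_j}, \qquad \check{u}^j = u^j \frac{\kappa_j}{\kappa_{j+1}}, \qquad \kappa_j = \sum_{k=0}^{n-1} v^j \cdots v^{j+k-1} u^{j+k+1} \cdots u^{j+n-1}.
\]
It is an involution, and it satisfies
\begin{equation}
\label{eq:R}
\tw{W}(\mb{u})\tw{W}(\mb{v}) = \tw{W}(\check{\mb{v}})\tw{W}(\check{\mb{u}}), \qquad \check{u}^1 \cdots \check{u}^n = u^1 \cdots u^n.
\end{equation}
Applied to adjacent rows of $\xx$, it generates an action of $\Sg_m$ that fixes $\LSym$ and permutes the $\pi_a$; see~\cite{LP12,BFPS1}. We will use the following degeneration.

\begin{lemma}
\label{lem:R}
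The map $R$ specializes to a positive map from the locus $v^n = 0$ to the locus $\check{v}^n = 0$. The specialization satisfies~\eqref{eq:R} and has a positive inverse.
\end{lemma}

\begin{proof}
Each $\kappa_j$ has a term that involves only $\mb{u}$ and a term that involves only $\mb{v}$. Hence $R$ is regular, and is given by subtraction-free formulas, at every point with one zero coordinate and all other coordinates positive. The identities~\eqref{eq:R} and $R^2 = \mathrm{id}$ hold at such points by continuity.
\end{proof}

\subsection{Geometric RSK}
\label{sec:gRSK}

Let $M(\xx_1, \ldots, \xx_a)$ be the submatrix of $\tw{W}(\xx_1) \cdots \tw{W}(\xx_a)$ with rows and columns $[n]$, and let $M = M(\xx_1, \ldots, \xx_m)$. Define
\[
\Box(i,j) = \Delta_{[i,j],[j-i+1]}(M), \qquad S_k(\xx_1, \ldots, \xx_a) = \Delta_{[k,n],[n-k+1]}\bigl(M(\xx_1, \ldots, \xx_a)\bigr)
\]
for $j \in [n]$, $1 \leq i \leq \min(m,j)$, and $1 \leq k \leq \min(a,n)$. When $i$ or $k$ exceeds its upper bound by one, the corresponding quantity is $1$. The \defn{shape invariants} are $S_k = \Box(k,n)$; note that $S_1 = \pi_1 \cdots \pi_m$. We set $\mc{R} = \{\Box(i,j) \mid j<n\}$. By~\eqref{eq:JT}, each $\Box(i,j)$ is a loop Schur function of rectangular shape. The \defn{$P$-pattern} and \defn{$Q$-pattern} of $\xx$ have entries
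\[
z_{i,j} = \frac{\Box(i,j)}{\Box(i+1,j)}, \qquad z'_{k,a} = \frac{S_k(\xx_1, \ldots, \xx_a)}{S_{k+1}(\xx_1, \ldots, \xx_a)}.
\]

The following facts hold for matrices of any size. See~\cite{NoumiYamada}, \cite[Thms.~1.1 and~4.10]{BFPS1}, and the summary in~\cite[\S\S 2.3, 2.5, 3.3]{BFPS2}.

\begin{thm}
\label{thm:gRSK}
\
\begin{enumerate}
\item The $z_{i,j}$ with $j<n$ and the $z'_{k,a}$ together form a positive chart on matrices, which tropicalizes to the RSK correspondence. Transposing $\xx$ interchanges $P$ and $Q$.
\item The group $\Sg_m$ fixes $P$ and acts on $Q$ by the geometric crystal reflections. The field of $\ov{e}$-invariants is $\CC(z'_{k,a})$.
\item A polynomial in $\xx$ that lies in $\CC(z'_{k,a})$ is a Laurent polynomial in the $z'_{k,a}$. The entries of $M$ are Laurent polynomials in the $z_{i,j}$.
\end{enumerate}
\end{thm}

The first statement of part (3) follows from the second by transposition, since the polynomial $\ov{e}$-invariants are generated by the entries of the matrix $M$ of the transpose of $\xx$~\cite[Thm.~1.1(2)]{BFPS1}. Pseudo-energies are $\ov{e}$-invariant by~\cite[Thm.~5.3]{LPaff}, and each $\pi_a$ is a Laurent monomial in the entries of $Q$.

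\section{A positive chart of pseudo-energies}
\label{sec:chart}

\subsection{Erasing the last column}

The variable $x_m^n$ occurs only in the columns of $\tw{M}$ indexed by multiples of $n$. We exploit this by moving each row of $\xx$ to the bottom in turn, and erasing its last entry.

\begin{prop}
\label{prop:y}
There is an $m \times (n-1)$ matrix $\yy$ of rational functions of $\xx$ with the following properties.
\begin{enumerate}
\item The entries of $\yy$, together with $\pi_1, \ldots, \pi_m$, form a positive chart on matrices.
\item For every $p \notin n\ZZ$, column $p$ of $\tw{M}$ is equal to column $p$ of
\[
\tw{L} = \tw{W}(\yy_1,0) \cdots \tw{W}(\yy_m,0).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $A \sim B$ if $A$ and $B$ agree in all columns $p \notin n\ZZ$. This relation is preserved by left multiplication. We use induction on the number of rows. For one row, let $\yy_1$ consist of the first $n-1$ entries of $\xx_1$.

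In general, let $\mb{v}_2, \ldots, \mb{v}_m$ be the rows obtained by applying the proposition to $\xx_2, \ldots, \xx_m$. Then $(\xx_1, \mb{v}_2, \ldots, \mb{v}_m, \pi_2, \ldots, \pi_m)$ is a positive chart. Applying Lemma~\ref{lem:R} $m-1$ times gives
\[
\tw{M} \sim \tw{W}(\xx_1)\tw{W}(\mb{v}_2,0) \cdots \tw{W}(\mb{v}_m,0) = \tw{W}(\yy_1,0) \cdots \tw{W}(\yy_{m-1},0)\tw{W}(\mb{u}),
\]
where $(\yy_1, \ldots, \yy_{m-1}, \mb{u}, \pi_2, \ldots, \pi_m)$ is again a positive chart, and $u^1 \cdots u^n = \pi_1$. Put $\yy_m = (u^1, \ldots, u^{n-1})$. The passage from $\mb{u}$ to $(\yy_m,\pi_1)$ is an invertible monomial transformation, and $\tw{W}(\mb{u}) \sim \tw{W}(\yy_m,0)$.
\end{proof}

Thus a minor of $\tw{M}$ whose columns avoid $n\ZZ$ is a polynomial in $\yy$. It may be computed from the particle model for $\tw{L}$, in which \emph{no particle may rest at a multiple of $n$}. This applies in particular to the elements of $\mc{R}$.

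\subsection{Truncated staircases}

Taking $r = dn$ in~\eqref{eq:JT} gives
\begin{equation}
\label{eq:D minor}
D_{d,k} = \Delta_{I,J}(\tw{M}), \qquad I = [d+k,dn], \quad J = [n-k] \cup \bigcup_{i=1}^{d-1} [in+1,in+n-1].
\end{equation}
The southeast corners of $\la(d,k)$ are the cells $(m-i,\, i(n-1))$ for $i \in [d-1]$, and the cell $(m-d-k+1,\, (d-1)(n-1)+n-k)$. All of them have color $m$, so $D_{d,k}$ is a pseudo-energy.

For $a \in [2,m]$ and $1 \leq k \leq \min(m+1-a,n-1)$, let
\[
T_{a,k} = S_k(\yy_a, \ldots, \yy_m) = \Delta_{[k,n-1],[n-k]}\bigl(M(\yy_a, \ldots, \yy_m)\bigr)
\]
be the $k$th shape invariant of the matrix with rows $\yy_a, \ldots, \yy_m$, which has $n-1$ columns. In particular, $T_{a,1}$ is the product of all the entries in these rows.

\begin{lemma}
\label{lem:factor}
We have $D_{d,k} = T_{2,1}T_{3,1} \cdots T_{d,1} \cdot T_{d+1,k}$. Equivalently, $T_{d+1,k} = D_{d,k}/D_{d-1,1}$, where $D_{0,1} = 1$.
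\end{lemma}

\begin{proof}
The set $J$ in~\eqref{eq:D minor} avoids $n\ZZ$, so we may replace $\tw{M}$ by $\tw{L}$. The particle at $dn$ must jump at the first step. Since $I$ is an interval, this forces every particle to jump, and the occupied positions become $[d+k-1,dn-1]$.

If $d=1$, the remaining steps carry $[k,n-1]$ to $[n-k]$, and their generating function is $T_{2,k}$. If $d>1$, the particles in $[(d-1)n+1,dn-1]$ have reached their final positions. They rest at all later steps, contributing $T_{2,1}$, and they do not obstruct the other particles. Those occupy $[(d-1)+k,(d-1)n]$, and their motions are exactly the ones that compute $D_{d-1,k}$ for the rows $(\yy_2,0), \ldots, (\yy_m,0)$. The lemma follows by induction on $d$.
\end{proof}

Let $\yy^{\rot}$ be the rotation of $\yy$ by $180^\circ$, and let $(w_{k,i})$ be its $Q$-pattern. Reflection in the anti-diagonal reverses products and sends $M(u^1, \ldots, u^{n-1})$ to $M(u^{n-1}, \ldots, u^1)$. It also preserves the minors in the bottom-left corner. Hence
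\begin{equation}
\label{eq:w}
T_{m+1-i,k} = S_k(\yy^{\rot}_1, \ldots, \yy^{\rot}_i) = \prod_{j=k}^{\min(i,n-1)} w_{j,i} \qquad (i \leq m-1).
\end{equation}
By Lemma~\ref{lem:factor}, the set $\mc{D}$ is therefore related to $\{w_{k,i} \mid i \leq m-1\}$ by an invertible monomial transformation. The latter set is the $Q$-pattern of the first $m-1$ rows of $\yy^{\rot}$.

\begin{proof}[Proof of Theorem~\ref{thm:chart}]
The $\pi_a$ and $D_{d,k}$ are positive in $\xx$, and so they are positive in the chart of Theorem~\ref{thm:gRSK}(1). They lie in $\CC(z'_{k,a})$, so we may set $z_{i,j} = 1$ for $j<n$. This gives positive expressions in the entries of $Q$.

For the converse, combine Proposition~\ref{prop:y}(1) with Theorem~\ref{thm:gRSK}(1) for the matrix $\yy^{\rot}$, and then apply the monomial transformation above. This gives a set $\mc{H}$ such that $(\pi,\mc{D},\mc{H})$ is a positive chart on matrices. In particular, $\pi$ and $\mc{D}$ are $\abs{Q}$ algebraically independent elements of $\CC(z'_{k,a})$, so each $z'_{k,a}$ is algebraic over $\CC(\pi,\mc{D})$. A field is algebraically closed in any purely transcendental extension of it, so $z'_{k,a} \in \CC(\pi,\mc{D})$. Now write $z'_{k,a}$ as a positive function of $(\pi,\mc{D},\mc{H})$, and set the variables in $\mc{H}$ equal to $1$.

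The last assertion of the theorem holds because $\mc{D} \subset \LSym$.
\end{proof}

The set $\mc{R}$ is related to $\{z_{i,j} \mid j<n\}$ by an invertible monomial transformation, so we obtain the following.

\begin{cor}
\label{cor:chart}
The functions $(\pi,\mc{D},\mc{R})$ form a positive chart on matrices. The group $\Sg_m$ permutes the $\pi_a$ and fixes the other coordinates.
\end{cor}

\subsection{Schur polynomials in the weight}

Let $\mu$ be a partition with at most $m$ parts. The last cell of each nonempty row of $(n-1)\delta + n\mu$ has color $m$, so $s^{(n)}_{(n-1)\delta+n\mu}$ is a pseudo-energy. The next identity is a loop version of the Steinberg tensor product formula. It is closely related to the expression of loop Schur functions as ratios of alternants (see~\cite{Frieden}). We give a direct proof.

\begin{lemma}
\label{lem:Steinberg}
We have $s^{(n)}_{(n-1)\delta + n\mu} = D \cdot s_\mu(\pi_1, \ldots, \pi_m)$.
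\end{lemma}

\begin{proof}
Let $H_k^{(r)} = s^{(r)}_{(k)}$, with $H_k^{(r)} = 0$ for $k<0$. In the usual lattice path proof of the Jacobi--Trudi formula, the position of a horizontal step determines the content, and hence the color, of the corresponding cell. That proof therefore gives
\[
s_\la^{(n)} = \det\bigl(H^{(j-1)}_{\la_i-i+j}\bigr)_{i,j=1}^m.
\]

Let $\tau_k^{(r)}$ be the sum of the terms of $H_k^{(r)}$ coming from tableaux in which each letter occurs fewer than $n$ times. It vanishes unless $0 \leq k \leq (n-1)m$. Deleting $n$ copies of a letter $a$ from a row removes a factor $\pi_a$, and does not change the colors of the other letters. Thus $H_k^{(r)} = \sum_{c \geq 0} h_c(\pi)\,\tau^{(r)}_{k-nc}$, where $h_c$ is the complete homogeneous symmetric polynomial.

For $\la = (n-1)\delta + n\mu$, we have $\la_i - i + j = n(\mu_i+m-i) + j - m$. If $j \in [m]$ and $0 \leq n(m-l)+j-m \leq (n-1)m$, then $l \in [m]$. Therefore
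\[
H^{(j-1)}_{\la_i-i+j} = \sum_{l=1}^m h_{\mu_i-i+l}(\pi)\, \tau^{(j-1)}_{n(m-l)+j-m}.
\]
Taking determinants shows that $s_\la^{(n)}$ is $s_\mu(\pi)$ times a factor that does not depend on $\mu$. The case $\mu = \emptyset$ identifies this factor as $D$.
\end{proof}

\section{Semifields of invariants}
\label{sec:semifields}

\subsection{Piecewise-linear invariants}

For $\mb{p} \in \RR^m$, let $\sigma_k(\mb{p})$ be the sum of the $k$ smallest entries of $\mb{p}$. This is the tropicalization of $e_k(\pi)$. Let $\ov{\mc{D}}$, $\ov{\mc{G}}$, and $\ov{\pi}$ be the analogues of $\mc{D}$, $\mc{G}$, and $\pi$ for the transpose of $\xx$. The group $\Sg_n$ acts on the columns of $\xx$ by geometric $R$-matrices, and this action commutes with that of $\Sg_m$.

\begin{thm}
\label{thm:three}
In each of the following cases, the tropicalizations of the given polynomials separate orbits, and form a generating set of minimum size for the semifield of invariant piecewise-linear functions:
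\begin{enumerate}
\item $\mc{G}$, for $\Sg_m$ acting on the space $\RR^{\abs{Q}}$ of patterns;
\item $\mc{G} \cup \mc{R}$, for $\Sg_m$ acting on the space $\RR^{mn}$ of matrices;
\item $\mc{G} \cup \ov{\mc{G}}$, for $\Sg_m \times \Sg_n$ acting on $\RR^{mn}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\mb{p} = \Trop(\pi)$. By Lemma~\ref{lem:Steinberg},
\[
\sigma_k(\mb{p}) = \Trop\bigl(s^{(n)}_{(n-1)\delta+(n^k)}\bigr) - \Trop(D) \quad (k<m), \qquad \sigma_m(\mb{p}) = \Trop(S_1).
\]
Let $F$ be an invariant piecewise-linear function of a pattern. By Theorem~\ref{thm:chart}, we have $F = G(\mb{p},\Trop\mc{D})$ for a piecewise-linear function $G$, and $G$ is symmetric in $\mb{p}$. Sorting $\mb{p}$ gives
\[
F = G(\sigma_1,\, \sigma_2-\sigma_1,\, \ldots,\, \sigma_m-\sigma_{m-1},\, \Trop\mc{D}).
\]
Hence $\Trop\mc{G}$ generates. It also determines $\Trop\mc{D}$ and the multiset of entries of $\mb{p}$, so it determines the orbit. The same argument with Corollary~\ref{cor:chart} applies to case (2).

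For case (3), apply Theorem~\ref{thm:chart} to both $P$ and $Q$. Every $x_a^j$ is then a positive function of $(\pi,\mc{D},\ov{\pi},\ov{\mc{D}})$. By Theorem~\ref{thm:gRSK}(2) and its transpose, the group permutes $\pi$ and $\ov{\pi}$ independently, and it fixes $\mc{D}$ and $\ov{\mc{D}}$. We may therefore evaluate an invariant at the point of the orbit where both weights are sorted, and conclude as before.

Finally, every generating set must separate orbits, since ours does. It therefore defines a piecewise-linear map with finite fibers. Such a map is linear on some open set, so the number of generators is at least the dimension of the space. This bound is attained in all three cases. In case (3), this is because $\mc{G}$ and $\ov{\mc{G}}$ both contain the $\min(m,n)$ shape invariants.
\end{proof}

Case (1) is Theorem~\ref{thm:trop}(1). The sorting argument also applies to a piecewise-linear function that is assumed to be invariant only on some stable subset, such as the set of patterns of tableaux. It shows that the function agrees on that subset with an expression in the generators.

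\subsection{The tropical \texorpdfstring{$Q$}{Q}-invariants}

The $Q$-invariants $Q_i^{(j)}$ are indexed by $i \geq 1$ and $j \in [n]$ with $i+j \leq m$. Let $d$ be the integer such that $K = i+j-m-1+dn$ lies in $[0,n-1]$. By~\cite[Lem.~4.10 and the proof of Prop.~4.13]{BFPS2}, $Q_i^{(j)}$ is the nonzero minor $\Delta_{I,J}(\tw{M})$ with
\begin{equation}
\label{eq:Q minor}
I = [n-K+1,n] \cup [dn+j,dn+n], \qquad J = [K+1] \cup [dn+1,dn+n-j].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trop}(2)]
If $m=2$, then $D = S_2$, and the only $Q$-invariant is $Q_1^{(1)} = S_2(\pi_1+\pi_2)$ by~\cite[Thm.~7.3]{BFPS2}. So the $Q$-invariants and shape invariants form the set $\mc{G}$.

Suppose $m \geq 3$. The one-row tableau of weight $\mb{p} \in \ZZ_{\geq 0}^m$ is the recording tableau of the matrix whose last column is $\mb{p}$ and whose other entries are $0$. Call a polynomial \defn{free} if it has a monomial involving none of $x_1^n, \ldots, x_m^n$. The tropicalization of a free pseudo-energy vanishes on all one-row tableaux.

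A nonzero minor of $\tw{M}$ whose columns avoid $n\ZZ$ is free, because the same minor of $\tw{L}$ is nonzero. This covers $S_k$ for $k \geq 2$, and the $Q$-invariants with $K \leq n-2$. The condition $K = n-1$ determines $j$ in terms of $i \in [m-1]$, so at most $m-1$ of the $Q$-invariants remain.

One of them is $Q_{m-2}^{(2)}$, for which~\eqref{eq:Q minor} reads $I = [2,n] \cup [n+2,2n]$ and $J = [2n-2]$. Let all the particles jump at step $1$, and let the upper $n-1$ particles jump again at step $m$. No particle rests at a multiple of $n$, so $Q_{m-2}^{(2)}$ is free as well.

Counting $S_1$, at most $m-1$ of the tropicalized functions are nonzero on one-row tableaux. As $\mb{p}$ ranges over $[0,N]^m$, they take $O(N^{m-1})$ joint values. These tableaux lie in at least $N^m/m!$ orbits, so for large $N$ two orbits are not separated.
\end{proof}

\subsection{Positive invariants}

\begin{thm}
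\label{thm:semifield}
The semifield of positive $\Sg_m$-invariant functions of the $Q$-pattern is generated over $\RR_{>0}$ by the pseudo-energies $D_{d,k}$ and $s^{(n)}_{(n-1)\delta+n\mu}$. No finitely generated subsemifield over $\RR_{>0}$ contains all of these pseudo-energies.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:chart}, a positive invariant has the form $f = A/B$, where $A$ and $B$ are polynomials in $(\pi,\mc{D})$ with nonnegative coefficients. Since $g(A) = f \cdot g(B)$ for all $g \in \Sg_m$, we may sum over the group and assume that $A$ and $B$ are symmetric in $\pi$. For a partition $\nu$ and $N \geq \nu_1$, the bialternant formula gives
\[
s_{N\delta}(\pi) \sum_{\alpha} \pi^\alpha = \sum_{\alpha} s_{N\delta+\alpha}(\pi),
\]
where $\alpha$ runs over the distinct rearrangements of $\nu$, and each $N\delta+\alpha$ is a partition. Multiply $A$ and $B$ by $D \cdot s_{N\delta}(\pi)$ for large $N$, and apply Lemma~\ref{lem:Steinberg}. This proves the first assertion.

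Now take finitely many positive invariants, each written as $A/B$ with $A$ and $B$ symmetric as above. Evaluate them at the point where every $D_{d,k}$ is $1$ and
\[
\pi = (e^{i\theta}, e^{-i\theta}, \tfrac12, \ldots, \tfrac12).
\]
The values of $A$ and $B$ are real by symmetry, and they are positive for small $\theta>0$. Every subtraction-free expression in the chosen invariants is then regular and positive at this point. The series $\sum_k h_k(\pi)u^k = \prod_a (1-\pi_au)^{-1}$ has real coefficients, radius of convergence $1$, and no singularity at $u=1$. By Pringsheim's theorem, some $h_k(\pi)$ is negative. The pseudo-energy $D \cdot h_k(\pi)$ is therefore not such an expression.
\end{proof}

\section{Schur-positive Laurent expansions}
\label{sec:positivity}

\subsection{Recovering the erased columns}

By periodicity, the only column of $\tw{M}$ not described by Proposition~\ref{prop:y} is column $n$. It can be recovered from the determinant~\eqref{eq:det}.

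\begin{lemma}
\label{lem:beta}
Column $n$ of $\tw{M}$ is equal to $\tw{L}\beta$, where $\beta$ is a finitely supported vector such that
\[
\beta_p = 0 \quad (p>n), \qquad \beta_{n-kn} = (-1)^{(n-1)k}e_k(\pi) \quad (k \geq 0), \qquad (\tw{L}\beta)_p = 0 \quad (p<n).
\]
Consequently, every element of $\LSym$ is a symmetric polynomial in $\pi$ whose coefficients are Laurent polynomials in $\yy$.
\end{lemma}

\begin{proof}
By~\eqref{eq:det}, $\det\wh{L}(t) = ((-1)^{n-1}t)^m$. The entries of $\wh{L}(t)^{-1}$ are thus Laurent polynomials in $t$, so column $n$ of $\tw{M}$ equals $\tw{L}\beta$ for a finitely supported $\beta$. The matrices $\wh{M}(t)$ and $\wh{L}(t)$ differ only in their last column, and Cramer's rule gives
\[
\sum_{d} t^d \beta_{n+dn} = \frac{\det\wh{M}(t)}{\det\wh{L}(t)} = \sum_{k=0}^m (-1)^{(n-1)k}e_k(\pi)\,t^{-k}.
\]
If $p$ is the largest index with $\beta_p \neq 0$, then $(\tw{L}\beta)_{p+m} = \beta_p$. Column $n$ of $\tw{M}$ is supported in $[n,n+m]$, which gives the other two conditions.

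The matrix $\tw{L}$ is lower triangular, and $\tw{L}_{pp}$ is a nonzero monomial in $\yy$ when $p \notin n\ZZ$. We can therefore solve the equations $(\tw{L}\beta)_p = 0$, for $p<n$ and $p \notin n\ZZ$, in increasing order of $p$. This expresses each remaining $\beta_p$ as a linear combination of the $e_k(\pi)$, with Laurent polynomials in $\yy$ as coefficients.
\end{proof}

\begin{prop}
\label{prop:Laurent}
Every $f \in \LSym$ has a unique expansion $f = \sum_\mu C_\mu s_\mu(\pi)$ in which the $C_\mu$ are Laurent polynomials in $\mc{D} \cup \mc{R}$. If $f$ is $\ov{e}$-invariant, they are Laurent polynomials in $\mc{D}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:beta}, $f = \sum_\mu C_\mu s_\mu(\pi)$ for Laurent polynomials $C_\mu$ in $\yy$. The $\pi_a$ are algebraically independent over $\CC(\yy)$, and this field contains $\mc{D} \cup \mc{R}$. This proves uniqueness.

Suppose $f$ is $\ov{e}$-invariant. Then $f \in \CC(\mc{D})(\pi)$ by Theorem~\ref{thm:chart}, so $C_\mu \in \CC(\mc{D})$. By~\eqref{eq:w}, $\CC(\mc{D})$ is generated by the $Q$-pattern of the first $m-1$ rows of $\yy^{\rot}$. In particular, $C_\mu$ involves only these rows. The product of their entries is $T_{2,1} = D_{1,1}$, so $D_{1,1}^N C_\mu$ is a polynomial in these entries for large $N$. Applying Theorem~\ref{thm:gRSK}(3) to this $(m-1) \times (n-1)$ matrix shows that $C_\mu$ is a Laurent polynomial in the $w_{k,i}$ with $i \leq m-1$, and hence in $\mc{D}$.

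An arbitrary $f \in \LSym$ is a polynomial in the $Q$-invariants, the entries of $M$, and the inverses of the shape invariants~\cite[Prop.~4.13 and Rem.~4.14]{BFPS2}. The $Q$-invariants were treated in the previous paragraph. By Theorem~\ref{thm:gRSK}(3), the other quantities are Laurent polynomials in $\mc{R}$, the $S_{k+1} = D_{1,k}$, and $S_1 = \pi_1 \cdots \pi_m$. Thus $f$ is a Laurent polynomial in $(\pi,\mc{D},\mc{R})$. Comparing coefficients of monomials in $\pi$ completes the proof.
\end{proof}

\subsection{Simple characters at a root of unity}

We now state the representation theory that we need. Fix $N>m$, and let $\epsilon$ be a root of unity of order $n$ if $n$ is odd, and of order $2n$ if $n$ is even. Then $\epsilon^2$ has order $n$, and $\epsilon^{n^2} = 1$. A \emph{module} means a finite-dimensional type $1$ module over the restricted quantum loop algebra $U_\epsilon^{\mathrm{res}}(L\mathfrak{sl}_N)$. The $\epsilon$-character $\chi(V)$ of a module is a Laurent polynomial in variables $Y_{a,c}$, with $a \in [N-1]$ and $c \in \CC^*$, where $Y_{a,c}$ carries the $a$th fundamental weight. A monomial is \defn{dominant} if it has no negative exponents.

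We work temporarily with $N$ rows $\xx_1, \ldots, \xx_N$, and make the substitution
\begin{equation}
\label{eq:subs}
x_a^{(r)} \mapsto Y_{a,\epsilon^{a-1-2r}} \, Y_{a-1,\epsilon^{a-2r}}^{-1}, \qquad Y_{0,c} = Y_{N,c} = 1.
\end{equation}
It sends $x_1^{(r)}x_2^{(r+1)} \cdots x_a^{(r+a-1)}$ to $Y_{a,\epsilon^{1-a-2r}}$. It sends $\pi_1 \cdots \pi_a$ to the product of these $n$ variables over all $r \in \ZZ/n\ZZ$.

\begin{thm}[{\cite{CP,FM1,HM}}]
\label{thm:FM}
Under the substitution~\eqref{eq:subs}, the following hold.
\begin{enumerate}
\item The map $\chi$ is a ring homomorphism on the Grothendieck ring. The simple modules $V(\mm)$ are indexed by the dominant monomials $\mm$, and $\chi(V(\mm))$ is $\mm$ plus a nonnegative integer combination of monomials of strictly lower weight.
\item Every loop skew Schur function of $\xx_1, \ldots, \xx_N$ is the $\epsilon$-character of a module.
\item Let $\mm$ be a dominant monomial in the variables $Y_{a,\epsilon^{1-a-2r}}$ that is divisible by none of the products $\pi_1 \cdots \pi_a$ with $a \in [N-1]$. For every partition $\mu$ with fewer than $N$ parts,
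\[
\chi\bigl(V(\mm\pi^\mu)\bigr) = \chi\bigl(V(\mm)\bigr) \, s_\mu(\pi_1, \ldots, \pi_N).
\]
\end{enumerate}
\end{thm}

Part (1) is~\cite[Thm.~2.4 and \S 3]{FM1}. For part (2), replace $\epsilon$ by a generic parameter $q$ and let the colors range over $\ZZ$. The sum over tableaux is then the $q$-character of a skew representation~\cite{HM}, and its composition factors specialize to $q = \epsilon$ by~\cite[Prop.~2.5 and Thm.~3.2]{FM1}. Part (3) combines two results of~\cite[\S 5]{FM1}. The first is the tensor product theorem $V(\mm\pi^\mu) \cong V(\mm) \otimes V(\pi^\mu)$, due to Chari and Pressley~\cite{CP} for odd order. The second is the character formula for $V(\pi^\mu)$, which is the Frobenius pullback of an evaluation module of highest weight $\mu$~\cite[Thm.~5.7]{FM1}.

\begin{lemma}
\label{lem:basis}
For each $N>m$, there is a set $\mc{B} \subset \LSym$ with the following properties.
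\begin{enumerate}
\item The elements of $\mc{B}$ are linearly independent, and they have nonnegative integer coefficients as polynomials in $\xx$.
\item Every product of loop skew Schur functions of total degree less than $N$ is a nonnegative integer combination of elements of $\mc{B}$.
\item Suppose $b \in \mc{B}$ is not of the form $b's_\mu(\pi)$ with $b' \in \LSym$ and $\mu \neq \emptyset$. Then $b\,s_\nu(\pi) \in \mc{B}$ whenever $\ell(\nu) \leq m$ and this product has degree less than $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables in $N$ rows are partitioned into $n$ chains $x_1^{(r)}, x_2^{(r+1)}, \ldots, x_N^{(r+N-1)}$. The exponents in the image of a monomial under~\eqref{eq:subs} are the differences of its consecutive exponents along these chains. It follows that~\eqref{eq:subs} is injective on polynomials of degree less than $N$. It also follows that a monomial of degree less than $N$ has dominant image exactly when it is a product of initial segments of chains. Let $\mc{M}$ be the set of these monomials.

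Each $\mm \in \mc{M}$ is the highest monomial, with coefficient $1$, of a product of loop elementary symmetric functions. By Theorem~\ref{thm:FM}(1) and (2), this product is $\chi(V(\mm))$ plus a sum of simple characters. The highest monomials of these characters occur in the product, so they are elements of $\mc{M}$ of the same degree and lower weight. By induction on the weight, $\chi(V(\mm))$ is the image of a homogeneous loop symmetric function $b_{\mm}$ of the same degree as $\mm$. The coefficients of $b_{\mm}$ are nonnegative integers, by injectivity. In the same way, any product of loop skew Schur functions of degree less than $N$ is a sum of the $b_{\mm}$.

Now set $\xx_{m+1} = \cdots = \xx_N = 0$. If $\mm$ involves one of these rows, then so does every monomial of the same degree and lower weight, and $b_{\mm}$ becomes zero. Otherwise the highest monomial $\mm$ survives. The nonzero specializations are therefore linearly independent, and we take them as $\mc{B}$. This gives (1) and (2).

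Every element of $\mc{M}$ factors as $\mm\pi^\mu$ with $\mm$ as in Theorem~\ref{thm:FM}(3). If $b$ is the specialization of $b_{\mm\pi^\mu}$, then the hypothesis of (3) forces $\mu = \emptyset$. Hence $b\,s_\nu(\pi)$ is the specialization of $b_{\mm\pi^\nu}$.
\end{proof}

\subsection{Positivity of the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
In view of Proposition~\ref{prop:Laurent}, it remains to show that the coefficients are nonnegative integers. Choose a monomial $u$ in $\mc{D} \cup \mc{R}$ that clears the denominators of the $C_\mu$. Then
\begin{equation}
\label{eq:cleared}
uf = \sum_{v,\mu} c_{v,\mu} \, v\,s_\mu(\pi),
\end{equation}
where $v$ runs over monomials in $\mc{D} \cup \mc{R}$ with nonnegative exponents. The products $v\,s_\mu(\pi)$ are linearly independent and homogeneous, so those that occur have the same degree as $uf$. Choose $N$ larger than both $m$ and this degree, and let $\mc{B}$ be as in Lemma~\ref{lem:basis}.

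We claim that every $v$ occurring in~\eqref{eq:cleared} belongs to $\mc{B}$. By Lemma~\ref{lem:basis}(2), $v$ is a sum of elements of $\mc{B}$. If $b$ is one of the summands, then $0 \leq b/v \leq 1$ on all matrices with positive real entries. By Proposition~\ref{prop:Laurent} and Corollary~\ref{cor:chart}, $b/v$ is a Laurent polynomial in $(\pi,\mc{D},\mc{R})$ that is bounded on $\RR_{>0}^{mn}$. Such a Laurent polynomial is constant. Indeed, otherwise some linear form attains a positive maximum at a unique vertex of its Newton polytope, and the polynomial is unbounded along the corresponding one-parameter subgroup.

By linear independence, it follows that $v = cb$ for a single $b \in \mc{B}$ and a positive integer $c$. If we forget colors, then $v$ becomes a product of ordinary Schur polynomials of straight shape, and its leading coefficient is $1$. Hence $c=1$, which proves the claim.

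Every element of $\LSym$ is a polynomial in $\pi$ over $\CC(\yy)$, and $v$ has degree zero in $\pi$. So $v$ satisfies the hypothesis of Lemma~\ref{lem:basis}(3), and the products $v\,s_\mu(\pi)$ in~\eqref{eq:cleared} are distinct elements of $\mc{B}$. Thus~\eqref{eq:cleared} is the expansion of $uf$ in terms of $\mc{B}$. Its coefficients are nonnegative integers by Lemma~\ref{lem:basis}(2).
\end{proof}

\begin{remark}
Tropicalizing Theorem~\ref{thm:positive} gives, for each nonzero pseudo-energy $f$,
\[
\Trop(f) = \min_{\mu \colon C_\mu \neq 0} \Bigl( \Trop(C_\mu) + \sum_{k=1}^m (\mu_k-\mu_{k+1})\,\sigma_k \Bigr).
\]
So every tropical pseudo-energy is a minimum of integral linear forms in the generators $\Trop\mc{G}$.
\end{remark}

\section{Orbits of tableaux}
\label{sec:orbits}

On all of $\RR^{\abs{Q}}$, the functions $\Trop(\pi)$ and $\Trop\mc{D}$ take arbitrary values. In this section we find the values that come from tableaux. An integer matrix is nonnegative exactly when the tropicalization of $\sum x_a^j$ is nonnegative, so we begin by expanding this sum.

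\subsection{A formula for the decoration}

For $1 \leq a \leq b \leq m$, consider the lattice paths in the matrix $\yy^{\rot}$ from position $(a,1)$ to position $(b,n-1)$, with unit steps down and to the right. Let $Z[a,b]$ be the sum, over these paths, of the inverse of the product of the entries visited. For $k \in [m]$, let $\mc{C}_k$ be the set of integer sequences $(c_0, \ldots, c_k)$ with
\[
c_0 = 0, \qquad 1 \leq c_i \leq c_{i-1}+1 \quad (i \in [k]), \qquad c_k = 1.
\]

\begin{prop}
\label{prop:dec}
We have
\[
\sum_{a,j} x_a^j = \sum_{a,j} y_a^j + \sum_{k=1}^m e_k(\pi)A_k, \qquad \text{where } A_k = \sum_{c \in \mc{C}_k} \prod_{i=1}^k Z[c_i,c_{i-1}+1].
\]
\end{prop}

\begin{proof}
The sum of the entries of $\xx$ is $\sum_{j=1}^n \tw{M}_{j+m-1,j}$, and the same holds for $\yy$ and $\tw{L}$. By Proposition~\ref{prop:y} and Lemma~\ref{lem:beta}, the difference of the two sums is $\tw{M}_{n+m-1,n} - \tw{L}_{n+m-1,n} = \beta_{n-1}$.

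Put $I_k = [n-kn+1,n-1] \setminus n\ZZ$ and $J_k = \{n-kn\} \cup (I_k \setminus \{n-1\})$. In the triangular system from the proof of Lemma~\ref{lem:beta}, the term $\beta_{n-kn}$ affects only the unknowns indexed by $I_k$. By Cramer's rule, its contribution to $\beta_{n-1}$ is
\[
(-1)^{\abs{I_k}} \beta_{n-kn} \frac{\Delta_{I_k,J_k}(\tw{L})}{\Delta_{I_k,I_k}(\tw{L})} = e_k(\pi) \frac{\Delta_{I_k,J_k}(\tw{L})}{\Delta_{I_k,I_k}(\tw{L})},
\]
since $\abs{I_k} = k(n-1)$. We must identify the ratio of minors with $A_k$.

In a motion from $I_k$ to $J_k$, each particle moves to the next smaller element of $I_k \cup \{n-kn\}$. For $p \in I_k$, let $\alpha_p$ be the step at which the particle starting at $p$ leaves. Let $\omega_p$ be the step at which the next particle arrives at $p$, and put $\omega_{n-1} = m$. The particles do not collide if and only if $\alpha_p \leq \omega_p$ for all $p$. The weight of the motion, divided by $\Delta_{I_k,I_k}(\tw{L})$, is
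\[
\prod_{p \in I_k} \prod_{a=\alpha_p}^{\omega_p} (y_a^p)^{-1},
\]
with superscripts read modulo $n$.

If $p+1 \in I_k$, then $\omega_p = \alpha_{p+1}$. Each of the $k$ blocks of $I_k$ therefore contributes a lattice path from the first to the last column of $\yy$. No particle may rest at a multiple of $n$, so $\alpha_{n-kn+1} = m$, and $\omega_p = \alpha_{p+2}+1$ whenever $p+1 \in n\ZZ$ and $p<n-1$. Thus the first path starts in row $m$, each later path starts one row above the end of the previous one, and the last path ends in row $m$. There are no other conditions. Let the $i$th path end in row $m+1-c_i$. After rotating $\yy$, this path contributes to $Z[c_i,c_{i-1}+1]$, and the conditions say that $c \in \mc{C}_k$.
\end{proof}

\subsection{Inequalities for the generators}

For a tableau $U$, let $\ell_U[a,b]$ be the greatest length of a weakly increasing subword of its row reading word with all letters in $[a,b]$. Define
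\[
g_k(U) = \max_{c \in \mc{C}_k} \sum_{i=1}^k \ell_U[c_i,c_{i-1}+1].
\]
For a tableau $T$ with entries in $[m]$ and at most $n$ rows, let $U(T)$ be the array of the values of $\Trop(w_{k,i})$ at $T$, for $i \leq m-1$. By Lemma~\ref{lem:factor} and~\eqref{eq:w}, it is obtained from $\Trop\mc{D}$ by an invertible integral linear map.

\begin{thm}
\label{thm:orbits}
If $T$ has shape $\la$, then $U(T)$ is the Gelfand--Tsetlin pattern of a tableau of shape $(\la_2,\la_3,\ldots)$ with entries in $[m-1]$. Sending $T$ to its weight and $U(T)$ is a bijection onto the set of pairs $(\mb{p},U)$ such that $\mb{p} \in \ZZ^m$, $U$ is a tableau with entries in $[m-1]$ and at most $n-1$ rows, and
\[
g_k(U) \leq \sigma_k(\mb{p}) \qquad \text{for all } k \in [m].
\]
The Lascoux--Sch\"utzenberger action permutes $\mb{p}$ and fixes $U$.
\end{thm}

\begin{proof}
Injectivity and the last assertion follow from Theorem~\ref{thm:chart}. Proposition~\ref{prop:y} tropicalizes to a bijection $\mb{a} \mapsto (\mb{b},\mb{p})$, where $\mb{a}$ and $\mb{b}$ are integer matrices of sizes $m \times n$ and $m \times (n-1)$, and $\mb{p}$ is the vector of row sums of $\mb{a}$. Put $G_k = -\Trop(A_k)$. By Proposition~\ref{prop:dec},
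\begin{equation}
\label{eq:nonneg}
\mb{a} \geq 0 \iff \mb{b} \geq 0 \text{ and } G_k(\mb{b}) \leq \sigma_k(\mb{p}) \text{ for all } k \in [m].
\end{equation}

Suppose $\mb{b} \geq 0$, and let $U$ be the recording tableau of the first $m-1$ rows of $\mb{b}^{\rot}$. Then $U$ is the insertion tableau of the word obtained by reading these rows column by column, where an entry in row $i$ stands for that many copies of the letter $i$. The weakly increasing subwords of this word are the subwords supported on lattice paths. Knuth equivalence is compatible with restriction to an interval of letters, and it preserves the greatest length of a weakly increasing subword~\cite[Ch.~3]{Fulton}. So if the last row of $\mb{b}^{\rot}$ is zero, then $-\Trop Z[a,b] = \ell_U[a,b]$, and $G_k(\mb{b}) = g_k(U)$. In general, $G_k(\mb{b}) \geq g_k(U)$.

Given $T$, choose $\mb{a} \geq 0$ with recording tableau $T$. By~\eqref{eq:nonneg}, we have $\mb{b} \geq 0$, so $U(T) = U$ is a tableau, and it satisfies the inequalities. Its shape is $(\la_2,\la_3,\ldots)$ because $T_{2,k} = S_{k+1}$.

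Conversely, given $(\mb{p},U)$ as in the theorem, choose $\mb{b} \geq 0$ such that $\mb{b}^{\rot}$ has recording tableau $U$ and last row zero. The matrix $\mb{a}$ corresponding to $(\mb{b},\mb{p})$ is nonnegative by~\eqref{eq:nonneg}, and its recording tableau maps to $(\mb{p},U)$.
\end{proof}

By Lemma~\ref{lem:factor}, the energy $\Trop(D)$ is the sum of $m-u$ over the entries $u$ of the tableau $U(T)$. Thus $U(T)$ refines the energy, and together with the sorted weight it determines the orbit of $T$.

\begin{ex}
Let $m=n=4$, $\la = (2,2)$, and $\mb{p} = (1,1,1,1)$, so that the inequalities read $g_k(U) \leq k$. The one-row tableaux $11$, $12$, $22$, and $23$ violate them for $k = 1,2,3$, and $4$, respectively. The remaining tableaux $13$ and $33$ satisfy them, and they have energies $4$ and $2$. These are the cocharges of the two standard tableaux of shape $(2,2)$, in agreement with~\cite{NY}.
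\end{ex}

\section{Final remarks}
\label{sec:final}

\subsection{Fields and semifields}

Theorem~\ref{thm:chart} and Lemma~\ref{lem:Steinberg} show that $\mc{G}$ also generates the field of $\Sg_m$-invariant rational functions of the $Q$-pattern. By~\cite[Thm.~4.20]{BFPS2}, the $Q$-invariants and shape invariants then generate the same field. Theorem~\ref{thm:trop} shows that these two sets of algebraically independent, positive field generators behave differently under tropicalization. In particular, the piecewise-linear statement does not follow from the statement about fields.

\subsection{A rule for the coefficients}

Our proof of Theorem~\ref{thm:positive} identifies the coefficients of the $C_\mu$ with composition multiplicities, but it does not give a combinatorial rule for them. Lemma~\ref{lem:Steinberg} gives the expansion explicitly for one infinite family, and Proposition~\ref{prop:dec} gives a related expansion in the variables $\yy$. We leave the problem of finding a rule for general skew shapes open.

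\end{document}
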